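# Approximation schemes for TSP with neighborhoods: parallel segments of arbitrary length, axis-parallel unit segments, and disjoint regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic $(1+\varepsilon)$-approximation for the shortest tour meeting $n$ parallel segments of arbitrary lengths, in time $n^{O(1/\varepsilon)}$. The previous scheme required lengths in $[1,\lambda]$ and took time $n^{O(\lambda/\varepsilon^3)}$. We also give a PTAS for axis-parallel unit segments, and a quasi-polynomial scheme for disjoint connected polygonal regions and for arbitrary disks.

## 1. Introduction

In the travelling salesman problem with neighborhoods (TSPN), we are given $n$ regions in the plane and seek a shortest closed curve that meets them all. Its length is denoted OPT.

### Previous results

*Parallel segments.* Arkin and Hassin [2] gave a constant-factor approximation for parallel unit segments, and Dumitrescu and Mitchell [7] improved the factor to $3\sqrt2$. Ghaseminia and Salavatipour [10] gave a PTAS for lengths in $[1,\lambda]$, with running time $n^{O(\lambda/\varepsilon^3)}$. For unrestricted lengths, the best guarantee we know is the constant factor of Mitchell's algorithm for disjoint connected regions [13].

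*Several directions.* TSPN is APX-hard for segments of nearly equal length and arbitrary directions [9]. For axis-parallel unit segments, [10] gives a $(2+\varepsilon)$-approximation and asks for a PTAS.

*Other regions.* Approximation schemes are known for fat, weakly disjoint regions [5, 6], and for unit disks and unit squares [4]. Constant factors are known for disjoint connected regions [13] and for arbitrary disks [8]. Whether the disjoint case is APX-hard is listed as open in [10].

### New results

All three algorithms are deterministic.

**Theorem 1.** TSPN for $n$ parallel segments of arbitrary lengths has a $(1+\varepsilon)$-approximation running in time $n^{O(1/\varepsilon)}$.

This removes the length restriction from the main theorem of [10]. It also improves the running time for unit segments.

**Theorem 2.** TSPN for $n$ segments $[p,p+w]$ with $p\in\mathbb R^2$, $w\in\mathbb Z^2$ and $\|w\|_\infty\le\lambda$ has a $(1+\varepsilon)$-approximation running in time $n^{(\lambda/\varepsilon)^{O(1)}}$. The segments may cross.

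The case $\lambda=1$ includes axis-parallel unit segments, and answers the question of [10] for them. After scaling, the theorem also covers translates of any fixed finite set of rational vectors. It does not cover crossing segments with arbitrary real lengths in $[1,\lambda]$.

**Theorem 3.** Suppose the $n$ regions are pairwise disjoint connected polygonal sets, or are arbitrary disks, with total complexity $N$. Then TSPN has a $(1+\varepsilon)$-approximation running in time $2^{(\varepsilon^{-1}\log n)^{O(1)}}N^{O(1)}$.

Hence TSPN for disjoint connected polygons is not APX-hard unless NP has quasi-polynomial-time algorithms. Whether it has a PTAS remains open.

### Method

Vertical cuts never cut a vertical segment. A horizontal cut is harmless if we add it to the tour, because every segment crossing it is then visited. Lemma 6 shows that horizontal cuts of total length $O(\varepsilon)\mathrm{OPT}$ suffice, provided subproblems may be non-rectangular. For Theorem 2 we apply the same lemma after folding the plane so that the two ends of each segment coincide.

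Charging a cut to the layers of tour on both sides of it is Mitchell's idea [12]. Patching and shifted quadtrees come from Arora [3], and rerouting through cell centres follows Talwar [16]. Dynamic programming over polygons of bounded complexity, guided by separators, appears in [1]. Planar supports are studied in [15]. Paying separately for segments near randomly shifted lines is also done in [10].

### Conventions

We use the real RAM, and assume $n\ge2$ and $\varepsilon\le1/100$. We prove ratios $1+O(\varepsilon)$ with absolute constants; rescaling $\varepsilon$ gives the theorems. The length of a tour or network $G$ is $\|G\|$.

A tour passing within distance $\delta$ of every region can be made feasible by detours of total length at most $2n\delta$. Our algorithms try polynomially many guesses and return the shortest feasible tour found, so we analyse only the correct guess.

## 2. Two general tools

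**Lemma 4 (localization).** Suppose the regions are unions of $N$ pieces in total, each a segment, triangle or disk. In time $(N/\varepsilon)^{O(1)}$ we can either find a point common to all regions, or list axis-parallel squares such that one of them has side at most $4\,\mathrm{OPT}$ and contains a feasible tour of length $(1+O(\varepsilon))\mathrm{OPT}$.

*Proof.* If finitely many compact convex sets in the plane intersect, their lexicographically least common point $t$ is already the least common point of two of them. To see this, apply Helly's theorem to these sets together with the convex set $\{z:z<_{\rm lex}t\}$. So we can detect $\mathrm{OPT}=0$ by testing one point for each pair of pieces.

Otherwise, let an optimal tour visit region $i$ at a point $q_i$ of a piece $K_i$. Let $\rho$ be least such that the sets $K_i+[-\rho,\rho]^2$ have a common point. Then $\rho\le\mathrm{OPT}\le3n\rho$. By Helly's theorem, three pieces determine $\rho$. We can therefore guess a value $L\in[\mathrm{OPT},2\,\mathrm{OPT}]$.

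Put $\delta=\varepsilon L/n$, and round $q_i-q_1$ towards zero to $g_i\in\delta\mathbb Z^2$. The convex sets $K_i+[-\delta,\delta]^2-g_i$ all contain $q_1$. Their least common point $t$ is determined by two pairs $(K_i,g_i)$. Since $\|g_i\|_\infty\le L/2$, there are polynomially many candidates for $t$.

Choose $p_i\in K_i$ with $\|p_i-t-g_i\|_\infty\le\delta$. These points lie in $t+[-L,L]^2$, and $p_i$ is within $O(\delta)$ of $q_i+(t-q_1)$. So they have a tour of length $\mathrm{OPT}+O(n\delta)$. ∎

A *network on* a finite point set $P$ is a multigraph with straight edges whose vertices are placed at points of $P$. Loops are allowed, and distinct vertices may have the same position. A network is *Eulerian* if it is connected and all degrees are even.

Let $\mathcal F$ be a family of sets of regions. A *certificate* with parameters $k\ge d\ge2$ and $\tau$ consists of an Eulerian network $G$ on $P$ and a rooted tree. The tree has at most $\tau$ nodes, each with at most $d$ children, and the following hold.

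* **(C1)** Each edge of $G$ is *owned* by one node, and each node owns at most $k$ edges.
* **(C2)** Let $G_v$ consist of the edges owned in the subtree of $v$, and let $G-G_v$ consist of the other edges. The set $\partial G_v$ of vertices incident with both has size at most $k$.
* **(C3)** Each node $v$ has a set $S_v\in\mathcal F$, and the root has the set of all regions. Every region in $S_v$ meets an edge owned by $v$, or belongs to $S_u$ for a child $u$ of $v$.

**Lemma 5 (dynamic program).** Given $P,\mathcal F,k,d,\tau$, in time $(\tau|\mathcal F|(k|P|)^k)^{O(d)}N^{O(1)}$ we can find a feasible tour no longer than the network of any certificate, if a certificate exists.

*Proof.* A *fragment* is a network with at most $k$ designated terminals, in which all other vertices have even degree and at most one component has no terminal. Its *signature* records:

* the positions and degree parities of the terminals;
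* the partition of the terminals by components;
* the number of components without a terminal.

A *gluing* takes the disjoint union of at most $d$ fragments and at most $k$ new edges. It identifies some terminals and ends of new edges that have equal positions, and designates at most $k$ of these vertices as the new terminals. Whether the result is a fragment, and its signature, depend only on the input signatures and these choices.

Label fragments by sets in $\mathcal F$. A gluing may receive label $S$ if every region of $S$ meets a new edge or belongs to the label of an input fragment. By induction, a fragment meets every region in its label.

For each label, signature and $t\le\tau$, compute a shortest fragment built with $t$ gluings. Do this in order of increasing $t$, by trying all gluings of earlier entries. This takes the stated time. Return an Euler tour of the shortest entry that has all regions in its label, no terminals, and one component.

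In a certificate, $G_v$ with terminals $\partial G_v$ is a fragment, because a component without a terminal must be all of $G$. It is a gluing of the children's fragments and the edges owned by $v$, and (C3) permits the label $S_v$. By induction, the corresponding table entry has length at most $\|G_v\|$. ∎

## 3. Decomposing a set of grid cells

Index the cells of a square grid by $(i,j)\in\mathbb Z^2$, where $i$ is the column and $j$ is the row. Two cells are *neighbours* if they share a side. Fix a rectangle $W^0$ of cells, a set $B\subseteq W^0$ of *black* cells, and an integer $m\ge1$.

A *window* is a nonempty set $W\subseteq W^0$ in which each column $W_i$ is an interval, possibly empty. For an integer $y$, a cell in row $j$ is *above $y$* if $j>y$, and *below $y$* otherwise. For the window under consideration, define
$$D_i=\{y:\ W_i\text{ has at least }m\text{ black cells above }y\text{ and at least }m\text{ below }y\}.$$
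This is an interval of integers. It is empty exactly when $W_i$ has fewer than $2m$ black cells. Moreover,

> $(*)$ if $y=\max D_i$, then $(i,y+1)$ is black, and $W_i$ has exactly $m$ black cells above $y$.

We split a window into two nonempty windows in one of two ways.

**Vertical split.** Cut along a vertical side of a column with $D_i=\emptyset$.

**Bridge split.** Choose $a\le b$ and $y\in D_a\cap\dots\cap D_b$. The *bridge* is the horizontal segment between rows $y$ and $y+1$ that spans columns $a,\dots,b$. We require it to border a black cell.

Let *Up* and *Down* be the parts of $W$ in these columns above and below $y$. Let *Left* and *Right* be the parts in columns $<a$ and $>b$. One child receives Up and the other receives Down. Left goes entirely to one child, subject to these rules:

* Left may join Down if $W_{a-1}$ or $W_a$ has at most $m$ black cells above $y$.
* Left may join Up if $W_{a-1}$ or $W_a$ has at most $m$ black cells below $y$.

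The same rules apply to Right, with columns $b$ and $b+1$.

If $y\notin D_{a-1}$, at least one rule applies to Left. Likewise, one applies to Right if $y\notin D_{b+1}$. So we can always complete a bridge split by extending the bridge as far as possible.

Either kind of split separates at most $2m$ pairs of horizontally neighbouring black cells.

In a recursive splitting of $W^0$, call a cell of a window $W$ *special* if at least one of the following holds:

1. It is black and has a black horizontal neighbour outside $W$.
2. It has both a horizontal and a vertical neighbour outside $W$.
3. It is an end cell $(a,y)$, $(a,y+1)$, $(b,y)$ or $(b,y+1)$ of a bridge made at a proper ancestor of $W$.

Every special cell has a neighbour outside $W$. A special cell that is not black is the top or bottom cell of its column in $W$.

**Lemma 6.** The rectangle $W^0$ can be split recursively so that:

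* (a) every leaf lies in one column and has fewer than $2m$ black cells;
* (b) every window has $O(m)$ special cells;
* (c) the bridges consist of at most $|B|/m$ cell sides in total.

*Proof.* Each cell side of a bridge divides a column interval into two intervals, each with at least $m$ black cells. So a column containing $t\ge1$ such sides has at least $(t+1)m$ black cells. This proves (c) for any recursive splitting.

A window violating (a) can be split. If some $D_i$ is nonempty, start a bridge there at height $\max D_i$ and extend it maximally. Otherwise use a vertical split. It remains to choose the splits so that (b) holds.

Put $h=2m+8$. We claim that a child has at most $h$ special cells that were not special in its parent. At most $2m$ are of type 1. A vertical split creates at most two others.

For a bridge split, new cells of types 2 and 3 lie in columns $a-1,a,b,b+1$, with at most two in each. Indeed, nothing changes around cells outside columns $a-1,\dots,b+1$. In a column strictly between $a$ and $b$, only the cells bordering the bridge lose a neighbour, and these keep both horizontal neighbours. This proves the claim.

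We maintain the bound of $16h$ special cells per window. The root has at most four. If $W$ has at most $15h$, any split preserves the bound. Suppose it has more than $15h$. It suffices to find a split that gives each child at least $h$ special cells of $W$, since each child then loses at least $h$ and gains at most $h$.

*Case A: some column has at least $2h+2$ special cells.* At least $2h$ of them are black. Let $y$ be the row of the $h$-th lowest of these. Since $h\ge m$, we may start a bridge in this column at height $y$. Extend it maximally. Both Up and Down contain at least $h$ special cells.

Now assume that every column has at most $2h+1$ special cells. Let $p$ be least such that the columns $<p$ contain at least $h$ special cells. Let $r$ be greatest such that the columns $>r$ contain at least $h$. The columns $\le p$ contain at most $(h-1)+2(2h+1)=5h+1$ special cells, and so do the columns $\ge r$. Thus $p<r$, and at least $4h$ special cells lie strictly between columns $p$ and $r$.

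*Case B: $D_i=\emptyset$ for some $i\in[p,r]$.* Split vertically there. This separates the columns $<p$ from the columns $>r$.

*Case C: $D_p,\dots,D_r$ are nonempty but have no common element.* Let $b<r$ be greatest such that $I=D_p\cap\dots\cap D_b$ is nonempty. The interval $D_{b+1}$ is disjoint from $I$. By up-down symmetry, assume it lies above $I$.

Put $y=\max I$, and choose $a\in[p,b]$ with $y=\max D_a$. Use the bridge at height $y$ over columns $a,\dots,b$. By $(*)$, it borders a black cell and Left may join Down. Since $y<\min D_{b+1}$, the column $W_{b+1}$ has fewer than $m$ black cells below $y$, so Right may join Up. This separates the columns $<p$ from the columns $>r$.

*Case D: $D_p\cap\dots\cap D_r=[y_0,y_1]\ne\emptyset$.* Each of $W_p,\dots,W_r$ contains rows $y_0,\dots,y_1+1$. So a cell $(i,j)$ with $p<i<r$ and $y_0<j\le y_1$ has all four neighbours in $W$, and is not special. By up-down symmetry, we may assume that at least $2h$ special cells strictly between columns $p$ and $r$ lie above $y_1$.

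Choose $a\in[p,r]$ with $y_1=\max D_a$. By left-right symmetry, assume that at least $h$ of those cells lie in columns $\ge a$. Start a bridge in column $a$ at height $y_1$, and extend it maximally to the right. It reaches column $r$. By $(*)$, it borders a black cell and Left may join Down. Assign Right by any applicable rule. Now Up and Left are in different children, and each contains at least $h$ special cells. ∎

## 4. Patching a tour along the decomposition

Let $\Sigma$ be an axis-parallel square of side $U$ with integer corners. Let $T$ be a shortest tour through a set of at least two integer points of $\Sigma$. If the points are not all collinear, $T$ is a simple polygon [14]. Otherwise, take $T$ to visit them in order and return directly. In either case, among any four edges of $T$, two are disjoint.

Put $q=3U$ and $\xi=1/(U+1)$. The *fine grid* consists of the lines $x=(i+\xi)/q$ and $y=(j+\xi^2)/q$ for $i,j\in\mathbb Z$. Its cells are closed, and a cell is *visited* if $T$ meets it. The grid has three properties.

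* *No integer point is on a grid line, and $T$ contains no grid corner.* The first statement is clear. An edge of $T$ lies on a line $\alpha x+\beta y=\gamma$ with integer coefficients and $|\alpha|,|\beta|\le U$. A corner on this line would make $\alpha\xi+\beta\xi^2$ an integer, whereas $0<|\alpha\xi+\beta\xi^2|<1$.
* *Each cell meets at most three edges of $T$.* Disjoint edges are at distance at least $1/(\sqrt2U)$, which exceeds the cell diameter.
* *There are $O(q\|T\|)$ visited cells.* This holds because each edge has length at least 1.

A *$\mu$-fold* is a map $\varphi:\mathbb Z\to\mathbb Z$ that satisfies $|\varphi(i+1)-\varphi(i)|\le1$ and takes each value at most $\mu$ times. It acts on cells by $\Phi(i,j)=(\varphi(i),\varphi(j))$. **For Theorem 1, $\varphi$ is the identity and $\mu=1$.**

Let $W^0$ be the image under $\Phi$ of the cells meeting $\Sigma$. It is a rectangle with $O(U^2)$ rows and columns. Let $B$ be the image of the visited cells. Lemma 6 gives a binary tree with $O(U^4)$ nodes. For a node $v$ with window $W$, put $\Omega_v=\Phi^{-1}(W)$.

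**Lemma 7.** There is an Eulerian network $G$ that contains $T$ as a point set and satisfies
$$\|G\|\le(1+O(\mu^2/m))\|T\|.$$
Its vertices lie in a set $P$ of $(\mu U)^{O(1)}$ points computable from $\Sigma$ and $\mu$. Each edge is assigned to a cell of $\Omega_{\rm root}$ containing it. If $G_v$ denotes the edges assigned to $\Omega_v$, then:

* (a) $\Omega_v$ and its complement can be partitioned into $O(\mu^2m)$ rectangles of cells, possibly unbounded;
* (b) $|\partial G_v|=O(\mu^2m)$, and $G_v$ has $O(\mu^2m)$ edges when $v$ is a leaf;
* (c) if $\varphi$ is the identity and $v$ is a leaf, then $G_v$ covers each horizontal side of $\Omega_v$ that is not on the boundary of $W^0$.

*Proof.* **Construction.** For each bridge, consider the horizontal cell sides whose two cells are mapped by $\Phi$ to two neighbours separated by that bridge. The maximal horizontal runs of these sides are the *lifts* of the bridge. The end columns of a lift map to end columns of the bridge. Distinct lifts share no cell side.

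Keep only the lifts that border a visited cell. When $\varphi$ is the identity, each bridge is its own lift and is kept. In general, each side of a bridge gives at most $2\mu^2$ lifted sides. By Lemma 6(c), the lifts have total length at most $2\mu^2|B|/(mq)=O(\mu^2/m)\|T\|$.

Subdivide $T$ at the grid lines and assign each piece to its cell. For each kept lift, do the following.

1. Subdivide the lift at grid corners and at its crossings with $T$. Add two copies of this path on new vertices. Assign the edges of one copy to the cells above, and those of the other to the cells below.
2. At each crossing, detach the two pieces of $T$ from each other. Attach the upper piece to the upper copy and the lower piece to the lower copy.
3. Scan each copy from right to left, doubling an edge whenever its right end has odd degree. Then identify the two left ends into one vertex, the *anchor*.

All vertices other than the anchor now have even degree, so the anchor does too. The detached pieces of $T$ are reconnected through the anchor.

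Finally, for each kept lift choose a visited cell bordering it. Within that cell, join a vertex of the cell's copy of the lift to an end of a piece of $T$ by a doubled edge, and assign this edge to the cell.

The resulting network $G$ is Eulerian. A lift of length $\ell$ costs at most $4\ell+2\sqrt2/q\le7\ell$, which gives the length bound. Each cell is assigned $O(1)$ edges. Part (c) holds because only bridges separate vertical neighbours in $W^0$.

A kept lift has length $O(\mu U)$. So $P$ can consist of the integer points of $\Sigma$, the crossings of grid lines with segments joining two such points, and the grid corners within distance $O(\mu U)$ of $\Sigma$.

**Part (a).** Let $W$ be the window of $v$. If $W_i$ and $W_{i+1}$ occupy different sets of rows, one of them contains a special cell of type 2. Hence $W$ and its complement split into $O(m)$ rectangles. The preimage of an interval under $\varphi$ consists of $O(\mu)$ intervals, because their finite ends map to its ends. This proves (a).

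**Part (b).** A cell that has assigned edges maps to a black cell, or to the top or bottom cell of a leaf. So the bound for leaves follows from Lemma 6(a).

Consider a vertex of $\partial G_v$. Its edges are assigned to two neighbouring cells $c\in\Omega_v$ and $c'\notin\Omega_v$. We show that $\Phi(c)$ is special in $W$, which proves the bound.

The vertex cannot be a crossing of $T$ with a horizontal side. That side would lie on a kept lift, so the crossing would have been detached. If the vertex is a crossing of $T$ with a vertical side, then $\Phi(c)$ is of type 1.

Otherwise the vertex lies on a copy of a lift. Its bridge was made in a window containing both $\Phi(c)\in W$ and $\Phi(c')\notin W$, hence at a proper ancestor of $W$. If the vertex is the anchor, $\Phi(c)$ is of type 3. If not, $c$ and $c'$ are horizontal neighbours. The neighbour of $\Phi(c)$ across the bridge is also outside $W$, so $\Phi(c)$ is of type 2. ∎

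Let each leaf $v$ own the edges of $G_v$. Then (C1) and (C2) hold with $d=2$ and $k=O(\mu^2m)$. To obtain a certificate, it remains to supply the sets $S_v$.

## 5. Proof of Theorem 1

Assume the segments are vertical. Take the square from Lemma 4 and clip the segments to it. Scale it to $\Sigma=[0,U]^2$ with $U=\lceil n/\varepsilon\rceil$. Then $\mathrm{OPT}\ge n/(4\varepsilon)$.

Round all endpoints to the nearest integer points. The segments remain vertical. Round in the same way the points where the tour of Lemma 4 meets the segments. This gives an integer point on each rounded segment. A shortest tour $T$ through these points has length $(1+O(\varepsilon))\mathrm{OPT}$. If the points all coincide, first add a neighbouring integer point.

Apply Lemma 7 with the identity fold and $m=\lceil1/\varepsilon\rceil$. Let $S_v$ be the set of rounded segments that meet $\Omega_v$. The root has all segments, and (C3) is immediate at internal nodes.

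Let $v$ be a leaf and $s\in S_v$. If $s\subseteq\Omega_v$, then the vertex of $T$ on $s$ is interior to a cell of $\Omega_v$, so $G_v$ meets $s$. Otherwise $s$ crosses the top or bottom side of $\Omega_v$. That side is not on the boundary of $W^0$, because $\Sigma$ lies in the interior of $W^0$. By Lemma 7(c), $G_v$ again meets $s$. Thus (C3) holds.

Let $\mathcal F$ contain, for every union of $O(m)$ rectangles of cells of $W^0$, the set of segments meeting that union. Then $|\mathcal F|=U^{O(m)}$, and every $S_v$ is in $\mathcal F$ by Lemma 7(a).

Lemma 5 now finds a tour of length $(1+O(\varepsilon))\mathrm{OPT}$ for the rounded segments, in time $(n/\varepsilon)^{O(1/\varepsilon)}$. Undoing the rounding costs $O(n)=O(\varepsilon)\mathrm{OPT}$.

For $\varepsilon\ge1/n$ this running time is $n^{O(1/\varepsilon)}$. For $\varepsilon<1/n$, we instead find the best tour on integer points of $\Sigma$ by the usual dynamic program over subsets of segments. It takes time $2^nU^{O(1)}=n^{O(1/\varepsilon)}$. ∎

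## 6. Proof of Theorem 2

**Step 1: confine segments to blocks.** Assume $\lambda\ge1$ and let $M=\lceil\lambda^3/\varepsilon\rceil$. Guess $a\in\{0,\dots,M-1\}$. The *block lines* are $x=a+bM$ and $y=a+bM$ for $b\in\mathbb Z$.

Replace every nondegenerate segment within distance 3 of a block line by one of its points that has an integer coordinate. Such a point exists because $w$ is a nonzero integer vector. Every tour for the new instance is feasible for the old one. We claim that, for some $a$, the optimum grows by a factor of at most $1+O(\varepsilon)$.

If $\mathrm{OPT}<1$, all segments lie in a square of side $2\lambda+1$. At most $4\lambda+16<M$ values of $a$ cause any replacement, so some value causes none.

If $\mathrm{OPT}\ge1$, an optimal tour meets $O(\mathrm{OPT})$ squares of the integer grid. For each of them within distance $\lambda+3$ of a block line, add a closed detour covering all integer grid edges within $\ell_\infty$-distance $\lambda$ of the square. These detours visit all the new points. Each costs $O(\lambda^2)$, and for uniformly random $a$ it is needed with probability $O(\lambda/M)$. The expected total is $O(\varepsilon)\mathrm{OPT}$, which proves the claim.

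From now on we work with the new instance.

**Step 2: round.** Let $\Delta\le4\,\mathrm{OPT}$ be the side of the square from Lemma 4. If $n\lambda\le\varepsilon\Delta$, replace each segment by an endpoint, at cost $O(\varepsilon)\mathrm{OPT}$, and apply Theorem 1.

Otherwise scale the plane by the integer $g=\lceil n\lambda/(\varepsilon\Delta)\rceil$. The square now has side between $n\lambda/\varepsilon$ and $2n\lambda/\varepsilon$. Translate each segment by at most 1 so that its first endpoint $p$ is an integer point. It then contains the integer points $p+jw$ for $0\le j\le g$.

Moving each visit to one of these points costs $O(n\lambda)=O(\varepsilon)\mathrm{OPT}$ in total. So there is a feasible tour $T$ as in Section 4, of length $(1+O(\varepsilon))\mathrm{OPT}$, in a known square of side $U=O(n\lambda/\varepsilon)$.

**Step 3: fold.** One original unit spans $\ell=gq$ cells of the fine grid. Let $i_0$ be the index of the column containing the line $x=ga$. It is also the index of the row containing $y=ga$. For $b\in\mathbb Z$ and $0\le t<M\ell$, define
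$$\varphi(i_0+bM\ell+t)=b\ell+\begin{cases}\operatorname{dist}(t,\ell\mathbb Z)&\text{if }t\le(M-1)\ell,\\ t-(M-1)\ell&\text{otherwise.}\end{cases}$$
This is a $\mu$-fold with $\mu=2M$.

The endpoints of a nondegenerate segment lie in one block, at least two original units from its boundary. Their column indices differ by a multiple of $\ell$, as do their row indices. Hence their cells have the same image under $\Phi$. It follows that *every $\Omega_v$ contains both endpoints of a segment or neither*.

Apply Lemma 7 with $m=\lceil\mu^2/\varepsilon\rceil$. This gives $\|G\|\le(1+O(\varepsilon))\mathrm{OPT}$ and $k=(\lambda/\varepsilon)^{O(1)}$.

**Step 4: define the sets.** Put a segment $s$ in $S_v$ if either

* its endpoints are in $\Omega_v$ and it misses $G-G_v$, or
* its endpoints are outside $\Omega_v$ and it meets $G_v$.

Since $G$ meets every segment, the root has all segments, and every member of $S_v$ meets $G_v$. This gives (C3) at the leaves.

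Let $v$ have children $u,u'$, and let $s\in S_v$. If its endpoints are outside $\Omega_v$, then $s$ meets $G_u$ or $G_{u'}$, so it belongs to $S_u$ or $S_{u'}$. Otherwise, say its endpoints are in $\Omega_u$. If $s$ meets $G_{u'}$, then $s\in S_{u'}$. If not, it misses $G-G_u$, so $s\in S_u$. Thus (C3) holds.

**Step 5: describe the sets.** Fix $v$. By Lemma 7(a), partition the grid into $O(k)$ rectangles, each inside or outside $\Omega_v$. Group the segments $[p,p+z]$ by their scaled vector $z$ and by the rectangles $A\ni p$ and $A'\ni p+z$. There are $O(\lambda^2k^2)$ groups. A group consists of the segments with vector $z$ whose first endpoint lies in the open rectangle
$$E=\operatorname{int}A\cap(\operatorname{int}A'-z).$$

Fix a nonempty group. Let $G'=G-G_v$ if $A$ and $A'$ are inside $\Omega_v$, and let $G'=G_v$ if they are outside. Within the group, membership in $S_v$ depends only on whether a segment meets $G'$. The network $G'$ avoids the interiors of $A$ and $A'$. It has at most $k$ components, since each contains a vertex of $\partial G_v$ unless $G'=G$.

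If $z=0$, no member of the group meets $G'$. Otherwise put $f(p)=\det(p,z)$, and let $C$ be a component of $G'$.

*Claim.* For $p\in E$, whether $[p,p+z]$ meets $C$ depends only on $f(p)$, and the answer changes at most twice as $f(p)$ increases.

If $f(p)=f(p')$, the two segments are collinear and differ only within $[p,p']\cup[p+z,p'+z]$. This set avoids $C$, which proves the first statement.

Suppose the answer changes three times. Then there are $p_1,p_2,p_3,p_4\in E$ with strictly monotone $f$-values whose segments miss, meet, miss and meet $C$, respectively. By the first statement we may take $p_2\in[p_1,p_3]$. The boundary of the parallelogram with corners $p_1,p_3,p_3+z,p_1+z$ avoids $C$. The second segment lies in this parallelogram, so the connected set $C$ lies inside it. But the fourth segment is disjoint from the parallelogram, a contradiction. This proves the claim.

Consequently, the members of $S_v$ in a group are specified by at most $2k+1$ intervals of $f$-values.

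Call a set *elementary* if it consists of all segments with a given vector $z$ for which the two coordinates of $p$ and $\det(p,z)$ lie in three given intervals. There are $O(n^7)$ elementary sets, and we can list them. We have shown that every $S_v$ is a union of $O(\lambda^2k^3)$ of them.

Let $\mathcal F$ be the family of all such unions. Lemma 5 then runs in time $n^{(\lambda/\varepsilon)^{O(1)}}$. Undoing the translations of Step 2 costs $O(\varepsilon)\mathrm{OPT}$. ∎

## 7. Proof of Theorem 3

**Lemma 8.** Let the regions be as in Theorem 3. For any finite set of closed squares with disjoint interiors, there is a planar graph on the squares such that the squares meeting any one region induce a connected subgraph.

*Proof.* Enlarge the regions slightly within their class, and then shrink the squares by a much smaller amount. This preserves which regions meet which squares. We may therefore assume that the squares are pairwise disjoint.

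*Disjoint polygonal regions.* Remove the interiors of the squares from every region. The remaining components are pairwise disjoint. Join each component to the squares it touches. This bipartite graph is planar: in each component draw a tree connecting one contact point per square, join these points to the centres of their squares, and contract the tree.

Replace each component vertex by a path through its neighbours in their cyclic order. This preserves planarity. Since a region is connected, its components link all the squares that it meets, and so do the replacing paths.

*Disks.* Take the dual graph of the Voronoi diagram of the squares. It is planar because the Voronoi regions of disjoint convex sites are connected. Let a square $Q$ meet a disk with centre $c$, and let $y$ be the point of $Q$ nearest to $c$. If $z\in[c,y]$ and $Q'$ is a square nearest to $z$, then
$$\operatorname{dist}(c,Q')\le|cz|+|zy|=|cy|,$$
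so $Q'$ also meets the disk. Thus the Voronoi regions met by $[c,y]$ connect $Q$ to each square nearest to $c$, using only squares that meet the disk. ∎

**A quadtree and a network.** Scale the square from Lemma 4 to $[0,U]^2$, where $U$ is a power of two in $[n/\varepsilon,2n/\varepsilon)$. For each region, choose a unit grid cell in which the tour of Lemma 4 meets it. Call this cell its *home*. Let $T$ be a tour through the centres of the homes, of length $(1+O(\varepsilon))\mathrm{OPT}$.

Choose $a,b\in\{0,\dots,U-1\}$ uniformly, and form the quadtree with root $[-a,2U-a]\times[-b,2U-b]$. Cells of level $j$ have side $2^j$, for $0\le j\le H=\log_2(2U)$. A cell is *occupied* if it contains a home. Since $\mathrm{OPT}\ge U/4$, the number of occupied cells of level $j$ is
$$O(1+\|T\|/2^j)=O(\mathrm{OPT}/2^j).\tag{1}$$

For each occupied cell $A$, let $[A]$ be a vertex at its centre. It *belongs to* a cell $Q$ if $A\subseteq Q$. Put $t=\lceil\log_2(H/\varepsilon)\rceil$. The *ports* of $Q$ are the vertices $[A]$ belonging to $Q$ for which $A$ is at most $t$ levels below $Q$. A cell has $O(4^t)$ ports.

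Consider an edge of $T$ between homes $A_0\ne A'_0$, with ancestors $A_l$ and $A'_l$ at level $l$. Let $j$ be greatest with $A_j\ne A'_j$, and put $i=\max(0,j-t)$. Replace the edge by the path
$$[A_0],\dots,[A_i],[A'_i],\dots,[A'_0].$$
This adds length $O(2^{j-t})$. The ends of an edge of length $L$ lie in different level-$j$ cells with probability $O(L/2^j)$. So the expected total increase is $O(H2^{-t})\|T\|=O(\varepsilon)\|T\|$. Fix a shift achieving this bound; the algorithm tries all shifts.

Add a loop at every home vertex and discard isolated vertices. Delete pairs of parallel edges until each positive multiplicity is 1 or 2. The resulting network $G^0$ is Eulerian and has this property:

> **(P)** If exactly one end of an edge belongs to a cell $Q$, that end is a port of $Q$.

For an edge $[A_l][A_{l+1}]$, the hypothesis forces $Q=A_l$. For an edge $[A_i][A'_i]$, it forces the level of $Q$ to be at most $j\le i+t$.

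**The tree.** Put $\kappa=\lceil H/\varepsilon\rceil^2$. Each node $v$ of level $j$ will have a set $\mathcal Q_v$ of at most $\kappa$ occupied level-$j$ cells. These sets will partition the occupied cells of that level. The root node has the root cell.

For $j\ge1$, let $\mathcal Q'_v$ be the set of occupied children of cells in $\mathcal Q_v$. It has at most $4\kappa$ members. If it has at most $\kappa$, give $v$ one child with this set, and put $Z_v=\emptyset$.

Otherwise take the graph of Lemma 8 on $\mathcal Q'_v$. By the planar separator theorem [11], every planar graph with $s$ vertices has a set of $O(\sqrt s)$ vertices whose removal leaves components of size at most $2s/3$. A constant number of applications gives a set $Z_v$ of $O(\sqrt\kappa)$ cells whose removal leaves components of size at most $\kappa$. Give $v$ one child for each component, and one for each single cell of $Z_v$.

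For every $Q\in Z_v$, add its boundary as a 4-cycle on new vertices. Attach the cycle by a doubled edge to a port of $Q$ in $G^0$. Such a port exists by (P), since $G^0$ is connected and there are homes both inside and outside $Q$. Let $G$ be the final Eulerian network.

We have $|Z_v|=O(|\mathcal Q'_v|/\sqrt\kappa)$. By (1), the additions cost $O(\mathrm{OPT}/\sqrt\kappa)$ per level. Hence $\|G\|\le(1+O(\varepsilon))\mathrm{OPT}$.

**Conditions (C1) and (C2).** Let $v$ own the edges added for $Z_v$. An edge of $G^0$ is owned by the lowest node $v$ such that each of its ends belongs to a cell of $\mathcal Q_v$.

By (P), each end of such an edge is either $[Q]$ for some $Q\in\mathcal Q_v$, or a port of a cell of $\mathcal Q'_v$. So a node owns $O((\kappa4^t)^2)$ edges.

A vertex of $\partial G_v$ belongs to some $Q\in\mathcal Q_v$. If it is incident with an edge of $G^0$ outside $G_v$, it is a port of $Q$ by (P). Otherwise it is the attachment port of a cell containing $Q$, chosen at a proper ancestor of $v$, and is again a port of $Q$. Thus $|\partial G_v|=O(\kappa4^t)$.

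Conditions (C1) and (C2) therefore hold with $k,d=(H/\varepsilon)^{O(1)}$.

**Condition (C3).** Let $S_v$ consist of the regions that meet a cell of $\mathcal Q_v$ and miss the boundaries of all cells in $Z_u$, for all proper ancestors $u$ of $v$. The root has all regions.

We claim that every region in $S_v$ has its home in a cell of $\mathcal Q_v$. This holds at the root. Suppose it holds at $v$, and let $R\in S_u\subseteq S_v$ for a child $u$. The home of $R$ lies in a cell of $\mathcal Q'_v$, and $R$ meets that cell. If $u$ is the only child, we are done.

Otherwise, recall that $R$ is connected and misses the boundaries of the cells in $Z_v$. If it meets one of these cells, it lies in that cell's interior and meets no other cell of $\mathcal Q'_v$. If it meets none, Lemma 8 puts all cells of $\mathcal Q'_v$ that it meets in one component. Either way, all these cells go to one child, which must be $u$. This proves the claim.

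At an internal node $v$, each $R\in S_v$ therefore meets a cycle owned by $v$, or belongs to the set of the child containing its home. At a leaf, $R$ meets a home in $\mathcal Q_v$, so it is within distance 1 of a loop owned by $v$. Thus (C3) holds for the regions enlarged by distance 1.

**Running time.** Each $S_v$ is determined by two lists of $O(\kappa H)$ quadtree cells. Let $\mathcal F$ contain the sets defined by all such pairs of lists, so $|\mathcal F|=U^{O(\kappa H)}$. Let $P$ consist of the $O(U^2)$ centres and corners of quadtree cells. The tree has $O(nH)$ nodes.

Since $H=O(\log(n/\varepsilon))$, Lemma 5 runs in time $2^{(\varepsilon^{-1}\log n)^{O(1)}}N^{O(1)}$. Detours to the original regions cost at most $2n=O(\varepsilon)\mathrm{OPT}$. ∎

For polygons with rational vertices, all constructed points are rational, and edge lengths need only polynomially many bits of precision. So the same bound holds in the bit model, up to a polynomial factor in the input length. This gives the stated consequence for APX-hardness.

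## References

1. A. Adamaszek, A. Wiese. Approximation schemes for maximum weight independent set of rectangles. FOCS 2013.
2. E. M. Arkin, R. Hassin. Approximation algorithms for the geometric covering salesman problem. *Discrete Appl. Math.* 55 (1994).
3. S. Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. *J. ACM* 45 (1998).
4. S. Bandyapadhyay, K. Clinch, W. Lochet, D. Lokshtanov, S. Saurabh, J. Xue. PTASes for Euclidean TSP with unit disk and unit square neighborhoods. SODA 2025.
5. T.-H. H. Chan, K. Elbassioni. A QPTAS for TSP with fat weakly disjoint neighborhoods in doubling metrics. *Discrete Comput. Geom.* 46 (2011).
6. T.-H. H. Chan, S. H.-C. Jiang. Reducing curse of dimensionality: improved PTAS for TSP (with neighborhoods) in doubling metrics. SODA 2016.
7. A. Dumitrescu, J. S. B. Mitchell. Approximation algorithms for TSP with neighborhoods in the plane. *J. Algorithms* 48 (2003).
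8. A. Dumitrescu, C. D. Tóth. Constant-factor approximation for TSP with disks. arXiv:1506.07903.
9. K. Elbassioni, A. V. Fishkin, R. Sitters. Approximation algorithms for the Euclidean traveling salesman problem with discrete and continuous neighborhoods. *Int. J. Comput. Geom. Appl.* 19 (2009).
10. B. Ghaseminia, M. R. Salavatipour. A PTAS for travelling salesman problem with neighbourhoods over parallel line segments of similar length. arXiv:2504.02190. Extended abstract in SoCG 2025.
11. R. J. Lipton, R. E. Tarjan. A separator theorem for planar graphs. *SIAM J. Appl. Math.* 36 (1979).
12. J. S. B. Mitchell. Guillotine subdivisions approximate polygonal subdivisions. *SIAM J. Comput.* 28 (1999).
13. J. S. B. Mitchell. A constant-factor approximation algorithm for TSP with pairwise-disjoint connected neighborhoods in the plane. SoCG 2010.
14. L. V. Quintas, F. Supnick. On some properties of shortest Hamiltonian circuits. *Amer. Math. Monthly* 72 (1965).
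15. R. Raman, S. Ray. Constructing planar support for non-piercing regions. *Discrete Comput. Geom.* 64 (2020).
16. K. Talwar. Bypassing the embedding: algorithms for low dimensional metrics. STOC 2004.
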